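\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Separated subspaces and symmetric separation in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that for every infinite-dimensional Banach space $X$ there is $\e>0$ such that, for each $k$, $X$ contains a sequence of $k$-dimensional subspaces whose unit spheres have mutual distances at least $1+\e$. When $X$ does not contain $c_0$, the dimensions can even tend to infinity. The symmetric and the toroidal Elton--Odell theorems are the case $k=1$. We also show that the symmetric Kottman constant always satisfies $K^s(X)\geq\sqrt{K(X)}$, and we find the optimal lower bound for $K^s(X)$ in terms of $K(X)$ among reflexive spaces. This answers questions of T.~Russo.
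\end{abstract}
\maketitle

\section{Introduction}
A sequence in a Banach space is \emph{$r$-separated} if its terms have mutual distances at least $r$, and \emph{symmetrically $r$-separated} if $\|x_n\pm x_m\|\geq r$ for $n\neq m$. For an infinite-dimensional space $X$, the largest separations available in the unit ball are measured by \emph{Kottman's constant} \cite{Kottman} and its symmetric variant \cite{CaPa},
\begin{align*}
K(X)&:=\sup\{r\colon B_X\text{ contains an $r$-separated sequence}\},\\
K^s(X)&:=\sup\{r\colon B_X\text{ contains a symmetrically $r$-separated sequence}\}.
\end{align*}
The Elton--Odell theorem \cite{EO} states that $K(X)>1$. Castillo and Papini \cite{CaPa} asked whether $K^s(X)>1$ as well. This was proved for large classes of spaces by H\'ajek, Kania, and Russo \cite{HKR}, and in general by Russo \cite[Theorem A]{Russo}. For complex spaces it was asked in \cite{HKR} whether one can find unit vectors with $\|x_n-\lambda x_m\|\geq1+\e$ for all $n\neq m$ and $|\lambda|=1$. Such a \emph{toroidal} Elton--Odell theorem was recently obtained by A.~and P.~Acuaviva \cite[Theorem 5.1]{AA}, after partial results by Kania (see \cite[\S2]{AA}). A strengthening in a different direction, concerning antipodal sets, is due to Glakousakis and Mercourakis \cite{GM}.\smallskip

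The symmetric and the toroidal theorem are both statements about lines. Let us call a sequence $(E_n)_{n=1}^\infty$ of non-zero subspaces \emph{$r$-separated} if
$$\|x-y\|\geq r\qquad(x\in S_{E_n},\ y\in S_{E_m},\ n\neq m).$$
The two theorems then say that every infinite-dimensional space, real or complex respectively, contains a $(1+\e)$-separated sequence of one-dimensional subspaces. Our first result gives the same in every dimension, with an $\e$ that does not depend on the dimension.

\begin{theoremA} Let $X$ be an infinite-dimensional Banach space, real or complex. Then there is $\e>0$ such that, for every $k\in\N$, $X$ contains a $(1+\e)$-separated sequence of $k$-dimensional subspaces.

If $X$ contains no copy of $c_0$, then for some $\e>0$ it contains a $(1+\e)$-separated sequence $(E_n)_{n=1}^\infty$ with $\dim E_n=n$.
\end{theoremA}

Neither assertion can be pushed further. In $c_0$ the dimensions must stay bounded, and there are spaces without copies of $c_0$ in which not even two infinite-dimensional subspaces can be separated. The proof is given in \S\ref{Sec: subspaces}. It is probabilistic, and it uses neither Ramsey theory nor the Elton--Odell theorem, of which it therefore gives a new proof.\smallskip

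The second part of the paper concerns the size of $K^s(X)$. Russo \cite[\S2]{Russo} proved that $K^s(X)\geq\sqrt{K(X)}$ if $X$ is reflexive with the non-strict Opial property, or has a suppression $1$-unconditional basis. He asked whether this estimate is sharp, how large $K(X)-K^s(X)$ can be, and how small $K^s(X)$ can be when $K(X)=2$. To state the answers, for $1\leq d\leq2$ let
$$\varphi(d):=\frac{d-2+\sqrt{(2-d)^2+8d^2}}{2d}$$
be the positive root of $ds^2+(2-d)s-2d=0$. The function $\varphi$ is increasing, $\varphi(2)=\sqrt2$, and $\sqrt d<\varphi(d)<d$ for $1<d<2$.

\begin{theoremB} Let $X$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item[(i)] $K^s(X)\geq\sqrt{K(X)}$.
\item[(ii)] If $X$ is reflexive, or if $K(X)\leq1.7$, then $K^s(X)\geq\varphi(K(X))$.
\end{enumerate}
Conversely:
\begin{enumerate}
\item[(iii)] If $1<d\leq2$, $\varphi(d)<\sigma\leq d$ and $\sigma<2$, then for some $p\in(1,\infty)$ there is a renorming $Z$ of the real space $\ell_p$ such that $K(Z)=d$ and $K^s(Z)=\sigma$.
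\end{enumerate}
\end{theoremB}

Thus, over all infinite-dimensional Banach spaces,
$$\inf\{K^s(X)\colon K(X)=2\}=\sqrt2\qquad\text{and}\qquad\sup\big(K(X)-K^s(X)\big)=2-\sqrt2,$$
while Russo's estimate is sharp only at $K(X)=2$. Parts (i) and (ii) are proved in \S\ref{Sec: comparison}. There we also show that $K(X)\geq\sqrt[3]{3}$ for non-reflexive $X$, which improves the bound $\sqrt[5]{4}$ of Kryczka and Prus \cite{KrP}. Part (iii) is proved in \S\ref{Sec: examples}. In the same section we show that no comparison with $K(X)$ of this kind holds for planes or for complex lines.\smallskip

Our notation is standard and follows \cite{AK}. A \emph{block} is a finite linear combination of the vectors of a given basis, and $u<v$ means that $\max\supp u<\min\supp v$. We write $|\cdot|$ for the Euclidean norm.

\section{A higher-dimensional Elton--Odell theorem}\label{Sec: subspaces}
The plan is to associate with $X$ a space of random vectors which has a $1$-unconditional basis, to find a separated sequence there, and to turn each of its terms into a subspace of $X$. For unconditional bases separation is elementary. The following lemma is known, and we include the short backward induction, which comes from \cite{EO} and \cite[\S4.1]{HKR}.

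\begin{lemma}\label{Lemma: unconditional} Let $Y$ be a real Banach space with a $1$-unconditional basis and with no copy of $c_0$. Then some normalised block sequence is $r$-separated for some $r>1$.
\end{lemma}
\begin{proof} Suppose not. Then a finite $(1+2^{-j})$-separated family of successive normalised blocks cannot be extended indefinitely. So there are finite non-empty sets $B_1<B_2<\dots$ of normalised blocks such that for each normalised block $v>B_j$ some $b\in B_j$ satisfies $\|b+v\|=\|b-v\|\leq1+2^{-j}$. If $v>B_j$ is a block with $\|v\|\geq1$, we apply this to $v/\|v\|$ and obtain, by unconditionality, $b\in B_j$ with
$$1\leq\|b+v\|\leq\|v\|\cdot\left\|b+\frac{v}{\|v\|}\right\|\leq(1+2^{-j})\|v\|.$$
Given $n$, start from any $b_n\in B_n$ and choose in this way $b_{n-1},\dots,b_1$. We get $\|b_1+\dots+b_n\|\leq\prod_j(1+2^{-j})\leq3$, and the same bound holds for the initial sums. By K\"onig's lemma there is an infinite sequence $b_j\in B_j$ all of whose partial sums have norm at most $3$. Being $1$-unconditional and normalised, it is equivalent to the basis of $c_0$, a contradiction.
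\end{proof}

Now fix an infinite-dimensional Banach space $X$. All Euclidean spaces and linear maps below are over the scalar field of $X$. Let $H_i$ be the Euclidean space of dimension $2^i+1$. By Dvoretzky's theorem (see \cite{MS}) there are linear maps $T_i\colon H_i\to X$ with
$$|h|\leq\|T_ih\|\leq2|h|\qquad(h\in H_i).$$
Replacing $X$ by the closed span of their ranges, we assume that $X$ is separable. Let $h_1,h_2,\dots$ be independent random vectors, with $h_i$ uniformly distributed on $S_{H_i}$, and put $\xi_i:=T_ih_i$. Let $Y$ be the closed real span of $(\xi_i)_{i=1}^\infty$ in the Bochner space $L_1(X)$, so that $\|\zeta\|_Y=\E\|\zeta\|$. The $\xi_i$ are independent and symmetric, hence they form a $1$-unconditional basis of $Y$. Moreover $1\leq\|\xi_i\|_Y\leq2$, so the coefficients of a normalised block have modulus at most $1$.

We need two standard facts (see \cite{Ledoux}). By Poincar\'e's inequality, an $L$-Lipschitz real function on the Euclidean unit sphere of $\R^N$ has variance at most $L^2/(N-1)$. By the Efron--Stein inequality, the variance of a function of independent variables is at most the sum of its expected variances in each variable separately. Consequently, if $\zeta=\sum_{i\geq m}a_i\xi_i$ is a normalised block and $F\colon X\to\R$ is $1$-Lipschitz, then
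\begin{equation}\label{eq: variance}
\operatorname{Var}F(\zeta)\leq\sum_{i\geq m}4a_i^2\,2^{-i}\leq2^{3-m}.
\end{equation}
The point is that this bound does not depend on the length of the block. The next lemma exploits it as in Milman's proof of Dvoretzky's theorem \cite{MS}. Stabilisation of Lipschitz functions on sequences of subspaces of growing dimension was used for other purposes by Odell, Rosenthal, and Schlumprecht \cite{ORS}.

\begin{lemma}\label{Lemma: stabilise} For all $k,l\in\N$ and $\delta\in(0,1)$ there is $m\in\N$ with the following property. If $\zeta=\sum_{i\geq m}a_i\xi_i$ is a normalised block and $F_1,\dots,F_l\colon X\to\R$ are $1$-Lipschitz, then there is a linear map $V\colon\ell_2^k\to X$ such that
$$\big|\|Vh\|-1\big|\leq\delta\quad\text{and}\quad|F_j(Vh)-\E F_j(\zeta)|\leq\delta\qquad(|h|=1,\ 1\leq j\leq l).$$
\end{lemma}
\begin{proof} Put $F_0:=\|\cdot\|$, so that $\E F_0(\zeta)=1$. Let $D$ be a finite $\delta/4$-net in the unit sphere of $\ell_2^k$. Choose $m$ so that $\dim H_m\geq k$ and $(l+1)\cdot\#D\cdot16\delta^{-2}\,2^{3-m}<1$.

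For $i\geq m$, let $U_i\colon\ell_2^k\to H_i$ be a fixed linear isometric embedding followed by a Haar distributed orthogonal (or unitary) map of $H_i$, these maps being independent. Set $V:=\sum_ia_iT_iU_i$. For each unit vector $h$, the random vector $Vh$ has the same distribution as $\zeta$. By (\ref{eq: variance}) and Chebyshev's inequality, some realisation of $V$ satisfies
$$|F_j(Vh)-\E F_j(\zeta)|\leq\delta/4\qquad(h\in D,\ 0\leq j\leq l).$$
The case $j=0$ gives $\|V\|\leq1+\delta/4+\|V\|\delta/4$, whence $\|V\|\leq2$. So on the whole sphere the error is at most $\delta/4+2\cdot\delta/4\leq\delta$.
\end{proof}

\begin{proposition}\label{Prop: transfer} Assume that $Y$ contains an $r$-separated normalised block sequence, and let $\delta\in(0,1)$. Then $X$ contains an $(r-6\delta)$-separated sequence of subspaces $(E_n)_{n=1}^\infty$ with $\dim E_n=n$.
\end{proposition}
\begin{proof} Let $(\zeta_m)_{m=1}^\infty$ be the block sequence. The functions $g_m(x):=\E\|x+\zeta_m\|$ are $1$-Lipschitz on the separable space $X$, and $g_m(0)=1$. After passing to a subsequence, they converge pointwise to a $1$-Lipschitz function $g$. By dominated convergence, independence and symmetry,
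\begin{equation}\label{eq: mean of g}
\E g(\zeta_n)=\lim_{m\to\infty}\E g_m(\zeta_n)=\lim_{m\to\infty}\|\zeta_n-\zeta_m\|_Y\geq r\qquad(n\in\N).
\end{equation}

We construct linear maps $V_n\colon\ell_2^n\to X$ such that the compact sets $C_n:=V_n(S_{\ell_2^n})$ satisfy:
\begin{enumerate}
\item[(a)] $\big|\|y\|-1\big|\leq\delta$ and $g(y)\geq r-\delta$ for $y\in C_n$;
\item[(b)] $\|x+y\|\geq r-4\delta$ for $x\in C_1\cup\dots\cup C_{n-1}$ and $y\in C_n$.
\end{enumerate}
Suppose that $V_1,\dots,V_{n-1}$ have been found, and let $D$ be a finite $\delta$-net in $C_1\cup\dots\cup C_{n-1}$ (empty if $n=1$). By (a), for all large $m$ we have $g_m\geq r-2\delta$ on $D$. Fix such an $m$, so large that Lemma \ref{Lemma: stabilise} applies to $\zeta_m$ with $k=n$ and $l=\#D+1$. Let $V_n$ be the map it gives for the functions $g$ and $\|x+\cdot\|$ ($x\in D$). Then (a) follows from (\ref{eq: mean of g}). Moreover, for $x\in D$ and $y\in C_n$,
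$$\|x+y\|\geq g_m(x)-\delta\geq r-3\delta,$$
which implies (b).

By (a), $V_n$ is injective, and every unit vector of $E_n:=V_n(\ell_2^n)$ lies within $\delta$ of $C_n$. Since $C_n=-C_n$, the conclusion follows from (b).
\end{proof}

\begin{proof}[Proof of Theorem A] Assume first that $X$ contains no copy of $c_0$. For complex $X$, the underlying real space then contains no copy of the real space $c_0$ either. Indeed, by the Bessaga--Pe\l czy\'nski theorem (see \cite[\S2.4]{AK}), both conditions mean that every weakly unconditionally Cauchy series converges. The theorem of Hoffmann-J\o rgensen and Kwapie\'n \cite{HJ,Kwapien} states that $L_1(X)$ contains a copy of $c_0$ only if $X$ does. Hence $Y$ contains no copy of $c_0$. Lemma \ref{Lemma: unconditional} and Proposition \ref{Prop: transfer} now give the second assertion. The first one follows by choosing a $k$-dimensional subspace of $E_n$ for each $n\geq k$.\smallskip

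Assume now that $X$ contains a copy of $c_0$. We show that every $\e<1$ works. Fix $k\in\N$ and $\delta\in(0,1)$. Choose a finite set $D$ of unit vectors of $\ell_2^k$ such that for every $h\in\ell_2^k$ some $f\in D$ satisfies $\operatorname{Re}\langle h,f\rangle\geq(1-\delta)|h|$. Let $\Gamma:=\N\times D\times D$ and define $V_n\colon\ell_2^k\to c_0(\Gamma)$ by
$$(V_nh)(j,f,f'):=\begin{cases}-\langle h,f'\rangle&\text{if }j<n,\\ \langle h,f\rangle&\text{if }j=n,\\ 0&\text{if }j>n.\end{cases}$$
Each $V_n$ is injective, and $\|V_n\|\leq1$. If $n<m$, a suitable coordinate $(n,f,f')$ shows that
$$\|V_nh-V_mh'\|\geq(1-\delta)(|h|+|h'|)\qquad(h,h'\in\ell_2^k).$$
By James' theorem \cite{James1} there is a linear map $J\colon c_0(\Gamma)\to X$ with $(1-\delta)\|v\|\leq\|Jv\|\leq\|v\|$ for all $v$. If $JV_nh$ is a unit vector, then $|h|\geq1$. Therefore the subspaces $JV_n(\ell_2^k)$ are $2(1-\delta)^2$-separated.
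\end{proof}

Proposition \ref{Prop: transfer} also yields explicit constants. As an example, we extend to subspaces the cotype estimate of \cite[Theorem C]{HKR}, adapting its proof.

\begin{corollary} If $X$ has cotype $q<\infty$ and $r<2^{1/q}$, then $X$ contains an $r$-separated sequence $(E_n)_{n=1}^\infty$ with $\dim E_n=n$.
\end{corollary}
\begin{proof} Since the $\xi_i$ are independent and symmetric, and $\|\xi_i\|\geq1$ pointwise, there is $c>0$ with $\|\sum a_i\xi_i\|_Y\geq c\|(a_i)\|_q$. Let $\gamma_m$ be the supremum of $\|(a_i)\|_q$ over all normalised blocks $\sum_{i\geq m}a_i\xi_i$. Then $\gamma_m$ decreases to some $\gamma\in[1/2,1/c]$. Choose a normalised block sequence whose coefficients have $\ell_q$-norms tending to $\gamma$. The coefficients of the difference of two late terms have $\ell_q$-norm close to $2^{1/q}\gamma$, so the norm of this difference in $Y$ is at least $2^{1/q}-o(1)$. Now apply Proposition \ref{Prop: transfer}.
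\end{proof}

We close this section by checking that Theorem A is optimal. Let $x\in S_{c_0}$ and $\delta>0$, and pick $N$ with $|x(j)|\leq\delta$ for $j>N$. Every subspace of $c_0$ of dimension greater than $N$ contains a unit vector $y$ that vanishes on $\{1,\dots,N\}$, and then $\|x-y\|\leq1+\delta$. So the dimensions in a $(1+\e)$-separated sequence of subspaces of $c_0$ are bounded. Next, a hereditarily indecomposable space \cite{GoMa} contains no copy of $c_0$, and yet the unit spheres of any two of its infinite-dimensional subspaces are at distance $0$. Finally, $\e$ must depend on $X$, because $K(\ell_p)=2^{1/p}$.

\section{Comparison of the two constants}\label{Sec: comparison}
In this section all spaces are regarded as real, and we write $K:=K(X)$ and $s:=K^s(X)$, so that $1<s\leq K\leq2$. By the Brunel--Sucheston theorem \cite{BS}, every bounded sequence in $X$ has a subsequence $(x_n)_{n=1}^\infty$ such that
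$$N(a):=\lim_{\substack{n_1<\dots<n_k\\ n_1\to\infty}}\left\|\sum_{i=1}^ka_ix_{n_i}\right\|$$
exists for every finite string of reals $a=(a_1,\dots,a_k)$. We always pass to such a subsequence. The function $N$ is a seminorm, and it is unchanged when zeros are inserted in a string. We write $(b,c)$ for the concatenation of the strings $b$ and $c$. The case $b=c=(1)$ of the following lemma is the device used by Russo in \cite[\S2]{Russo}.

\begin{lemma}\label{Lemma: split} For all strings $b$ and $c$, with $b$ possibly empty,
$$N(c,-c)\leq K\cdot N(b,c)\qquad\text{and}\qquad\min\{N(c,-c),\,N(2b,c,c)\}\leq s\cdot N(b,c).$$
\end{lemma}
\begin{proof} Given $\delta>0$, discard finitely many terms so that the norms defining $N(b,c)$, $N(c,-c)$ and $N(2b,c,c)$ are all within $\delta$ of their limits. Let $y$ be the combination of the first terms with coefficients $b$. Let $u_1,u_2,\dots$ be the combinations, with coefficients $c$, of successive groups of later terms. The vectors $z_n:=y+u_n$ have norm at most $N(b,c)+\delta$, and for $n\neq m$
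$$\|z_n-z_m\|\geq N(c,-c)-\delta,\qquad\|z_n+z_m\|\geq N(2b,c,c)-\delta.$$
Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)] Take a $d$-separated sequence in $B_X$, so that $N(1)\leq1$ and $N(1,-1)\geq d$. We must show that $d\leq s^2$, and we may assume that $d>s$. Lemma \ref{Lemma: split}, with $b$ empty and $c=(1)$, then gives $N(1,1)\leq s$. By the triangle inequality,
$$2N(1,-1)\leq N(2,0,1,1)+N(0,2,1,1)=2N(2,1,1).$$
Hence the lemma with $b=c=(1)$ gives $d\leq N(1,-1)\leq sN(1,1)\leq s^2$.
\end{proof}

For part (ii) we need an estimate for non-reflexive spaces. Like Kryczka and Prus \cite{KrP}, we take repeated differences of a James sequence. The gain comes from starting with a nearly extremal combination of its terms.

\begin{proposition}\label{Prop: nonreflexive} If $X$ is not reflexive, then
$$K(X)\cdot K^s(X)^{m-1}\geq m\qquad(m\in\N).$$
In particular, $K(X)\geq\sqrt[3]{3}$.
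\end{proposition}
\begin{proof} By James' characterisation of reflexivity \cite{James2}, there are bounded sequences $(x_n)$ in $X$ and $(f_n)$ in $X^*$ such that $f_i(x_j)=1$ for $i\leq j$ and $f_i(x_j)=0$ for $i>j$. This property passes to subsequences. Write $t_j(a):=\sum_{i\geq j}a_i$ for the tail sums of a string $a$. Then $|t_j(a)|\leq N(a)\sup_n\|f_n\|$. Considering only strings whose entries have sum zero, put
\begin{align*}
\beta&:=\inf\{N(a)\colon t_j(a)\geq1\text{ for some }j\}>0,\\
\beta_m&:=\inf\{N(a)\colon t_j(a)\geq m\text{ and }t_l(a)\leq-1\text{ for some }j<l\}.
\end{align*}
By homogeneity, $\beta_m\geq m\beta$. If $a$ has sum zero, then $(a,-a)$ has the tail sum $t_j(a)$ and, at a later position, the tail sum $-t_j(a)$. So the first inequality of Lemma \ref{Lemma: split} gives $\beta_1\leq K\beta$.

Now let $a=(a_1,\dots,a_k)$ and $j<l$ be as in the definition of $\beta_m$. Write $a=(b,c)$ with $c=(a_j,\dots,a_k)$. The strings $(-c,c)$ and $(2b,c,c)$ both have sum zero, and both have the tail sum $t_l(a)\leq-1$ within their last copy of $c$. At an earlier position, the first has the tail sum $t_j(a)-t_l(a)\geq m+1$, and the second has the tail sum $2t_j(a)\geq m+1$. By the second inequality of Lemma \ref{Lemma: split}, $\beta_{m+1}\leq s\beta_m$.

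Therefore $m\beta\leq\beta_m\leq s^{m-1}K\beta$. For the last assertion, take $m=3$ and use $s\leq K$.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)] Suppose first that $X$ is reflexive. Take a $d$-separated sequence $(x_n)$ in $B_X$, with $d>0$, and let $X_0$ be its closed span. Passing to a subsequence, we assume that it converges weakly and that $F(y):=\lim_n\|x_n-y\|$ exists for all $y\in X_0$. The function $F$ is convex, continuous and coercive, so it attains its minimum $\rho$ at some $y_0\in X_0$. Moreover $d/2\leq\rho\leq F(0)\leq1$. After replacing $x_n$ by $(x_n-y_0)/\rho$, we have
$$N(1)=1=\min F\qquad\text{and}\qquad d\leq D:=N(1,-1)\leq2.$$
Let $x$ be the weak limit of the new sequence and put $\alpha:=D/2\leq1$. By weak lower semicontinuity of the norm,
$$N(2\alpha,1,1)\geq\lim_n\|2\alpha x_n+2x\|=2\alpha F(-x/\alpha)\geq2\alpha=D.$$
If $D>s$, then $N(1,1)\leq s$ by Lemma \ref{Lemma: split}. Hence
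$$N(\alpha,1)\leq\alpha N(1,1)+(1-\alpha)N(0,1)\leq1+\alpha(s-1).$$
The lemma with $b=(\alpha)$ and $c=(1)$ now gives
$$D\leq s\left(1+\frac D2(s-1)\right),$$
and this inequality is trivial if $D\leq s$. It can be rewritten as $Ds^2+(2-D)s-2D\geq0$. So $s\geq\varphi(D)\geq\varphi(d)$, and we let $d\to K$.

If $X$ is not reflexive and $K\leq1.7$, then Proposition \ref{Prop: nonreflexive} with $m=4$ gives
$$s\geq(4/1.7)^{1/3}>1.33>\varphi(1.7)\geq\varphi(K).\qedhere$$
\end{proof}

\section{Sharpness of the estimates}\label{Sec: examples}
\begin{proof}[Proof of Theorem B(iii)] We start with some constants. Put
$$\theta:=\sigma-1\in(0,1),\qquad\tau:=\frac{d-\sigma}{d\theta},\qquad\lambda:=\frac{d-\sigma}{d(d-1)}.$$
The assumption $\sigma>\varphi(d)$ is equivalent to $2\tau<\sigma$. We can therefore fix $p\in(1,\infty)$ with
\begin{equation}\label{eq: p}
(2\tau)^p+2\leq\sigma^p.
\end{equation}
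Since $\varphi(d)\geq\sqrt d\geq2d/(d+1)$, we also have
\begin{equation}\label{eq: lambda}
2\lambda\leq\sigma/d\qquad\text{and}\qquad2\lambda\leq\sigma(2-\sigma)=\sigma(1-\theta).
\end{equation}
Indeed, the first inequality is equivalent to $\sigma\geq2d/(d+1)$. For the second, note that $\sigma(2-\sigma)-2\lambda$ is a concave function of $\sigma$. It is non-negative at $\sigma=d$, and at $\sigma=2d/(d+1)$ it equals $2(d-1)/(d+1)^2$.\smallskip

Let $p'$ be the conjugate exponent of $p$. Let $\mathcal N$ be the smallest subset of $c_{00}$ that is closed under multiplication by scalars in $[-1,1]$ and contains the following functionals:
\begin{enumerate}
\item[(a)] every $f\in c_{00}$ with $\|f\|_{p'}\leq1$;
\item[(b)] $\alpha e_i^*-\beta e_j^*$, where $i\neq j$ and $(\alpha,\beta)$ is $(1,d-1)$ or $(d-1,1)$;
\item[(c)] $\pm(e_l^*+\theta g)$, where $g\in\mathcal N$, $g(l)=0$, and $g(j)\leq0$ for all $j>l$.
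\end{enumerate}
Let $Z$ be $\ell_p$ with the norm $\|x\|:=\sup_{f\in\mathcal N}f(x)$. In this supremum it suffices to consider functionals of the types (a), (b) and (c).

An induction on the construction shows that every $f\in\mathcal N$ satisfies $\|f\|_\infty\leq1$ and $\|f\|_{p'}\leq\max\{2,1/(1-\theta)\}$. It also shows that $\mathcal N$ is closed under restriction to sets of coordinates. Hence the norm is equivalent to $\|\cdot\|_p$, and the canonical basis is normalised and suppression $1$-unconditional. For $i<j$ we have $\|e_i-e_j\|\geq d$ by (b), and $\|e_i+e_j\|\geq\sigma$ by (c). Thus $K(Z)\geq d$ and $K^s(Z)\geq\sigma$.\smallskip

For the reverse inequalities, take any sequence in $B_Z$. By reflexivity and a sliding hump argument, a subsequence is, up to an arbitrarily small error, of the form $(y+u_n)\subseteq B_Z$ with blocks $y<u_1<u_2<\dots$. We can also assume that the numbers
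$$a:=\max_{j\in\N}u_n(j)\geq0\qquad\text{and}\qquad a':=-\min_{j\in\N}u_n(j)\geq0$$
do not depend on $n$. To arrange this, pass to a subsequence along which they converge, change two coordinates of each $u_n$ slightly, and rescale. Changing all signs if necessary, we assume that $a\geq a'$. Note that $a\leq1$. Let $x=y+u$ and $x'=y+u'$ be two distinct terms of the sequence. The proof will be complete once we show the following.

\begin{claim*} We have $\|x-x'\|\leq\max\{\sigma,da\}$. If $da>\sigma$, then $\|x+x'\|\leq\sigma$.
\end{claim*}

Recall that $\|u\|,\|u'\|\leq1$. On $x-x'=u-u'$, a functional of type (a) is at most $2^{1/p}\leq\sigma$, and one of type (b) is at most $da$. For type (c), one of the vectors $u,u'$ vanishes at $l$, so the value is at most $1+\theta=\sigma$. This proves the first assertion.

Now suppose that $a>\sigma/d$. Put $S:=\supp u\cup\supp u'$ and choose $k$ with $u(k)=a$. We first check that
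\begin{equation}\label{eq: penalty}
g(x)\leq\tau\quad\text{and}\quad g(x')\leq\tau\qquad\text{whenever $g\in\mathcal N$ and $g\leq0$ on $S$}.
\end{equation}
Let $\tilde g$ be the restriction of $g$ to $\supp x\setminus\{k\}$. Then $\tilde g(x)\geq g(x)$, and $e_k^*+\theta\tilde g\in\mathcal N$ by (c). Hence $a+\theta g(x)\leq1$, so $g(x)\leq(1-a)/\theta\leq\tau$. The argument for $x'$ is the same. Applying (\ref{eq: penalty}) to functionals supported by $\supp y$, we get $\|y\|\leq\tau$. Also, testing $x$ with $e_k^*-(d-1)e_j^*$ gives
\begin{equation}\label{eq: negative}
-y(j)\leq\frac{1-a}{d-1}\leq\lambda\qquad(j\in\supp y).
\end{equation}
We now estimate $f(w)$, where $w:=x+x'=2y+u+u'$, for the three types of $f$.\smallskip

\emph{Type} (a). By (\ref{eq: p}), $\|w\|_p^p\leq(2\tau)^p+2\leq\sigma^p$.

\emph{Type} (b). Let $f=\alpha e_i^*-\beta e_j^*$. If $i\notin S$, then $f(w)\leq2\tau\leq\sigma$ by (\ref{eq: penalty}). So let $i\in S$, in which case $w(i)\leq a$. If $j\notin\supp y$, then $f(w)\leq\alpha a+\beta a'$. This is the value on $u$ of a functional of type (b), so it is at most $1$. If $j\in\supp y$, then by (\ref{eq: negative})
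$$f(w)\leq\alpha a+2\beta\,\frac{1-a}{d-1}\leq\alpha\frac\sigma d+2\beta\lambda\leq(\alpha+\beta)\frac\sigma d=\sigma.$$
Here we used that the second expression is decreasing in $a$, and then (\ref{eq: lambda}).

\emph{Type} (c). Let $f=\pm(e_l^*+\theta g)$. If $l\notin\supp y$, then one of $x,x'$ vanishes at $l$, so $f(w)\leq1+\theta=\sigma$. If $l\in\supp y$ and the sign is $+$, then $f\leq0$ on $S$, so $f(w)\leq2\tau\leq\sigma$. If $l\in\supp y$ and the sign is $-$, then (\ref{eq: negative}) and (\ref{eq: lambda}) give
$$f(w)\leq2\lambda+\theta\|w\|\leq(1-\theta)\sigma+\theta\|w\|.$$

Altogether, $\|w\|\leq\max\{\sigma,(1-\theta)\sigma+\theta\|w\|\}$. As $\theta<1$, this forces $\|w\|\leq\sigma$.
\end{proof}

Theorem B bounds the separation of real lines from below in terms of $K(X)$. It is natural to ask whether the $\e$ of Theorem A admits a similar bound. It does not, already for real planes and for complex lines.

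\begin{proposition} Let $\e>0$.
\begin{enumerate}
\item[(i)] There is a real Banach space $X$ with $K(X)=2$ that contains no $(1+\e)$-separated sequence of two-dimensional subspaces.
\item[(ii)] There is a complex Banach space $X$ with $K(X)\geq1/\cos(\pi/10)>1.05$ that contains no $(1+\e)$-separated sequence of complex lines.
\end{enumerate}
\end{proposition}
\begin{proof} Fix $p\in(1,\infty)$ with $2^{1/p}<1+\e$.

(i) By \cite[Theorem 4.2]{CGP}, every Banach space is isometric to a hyperplane of a space $X$ with $K(X)=2$. Apply this to $\ell_p$. Every two-dimensional subspace of $X$ contains a unit vector of the hyperplane, and $K(\ell_p)=2^{1/p}$.

(ii) Let $\omega:=e^{4\pi\mathrm i/5}$ and $\kappa:=1/\cos(\pi/10)<1.06$. Then $\max_m|1-\omega^m|=2/\kappa$ and $|1+\omega|<0.62$. Let $X$ be the complex space $\ell_p$ with the norm $\|x\|:=\max\{\|x\|_p,[x]\}$, where
$$[x]:=\frac\kappa2\sup\big\{|x(i)-\omega^mx(j)|\colon i,j,m\in\N\big\}.$$
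We have $\|e_i\|=1$ and $\|e_i-e_j\|\geq\kappa$ for $i\neq j$, so $K(X)\geq\kappa$.

As before, any sequence of unit vectors has a subsequence which is, up to an arbitrarily small error, of the form $(y+u_n)\subseteq B_X$ with blocks $y<u_1<u_2<\dots$. We may assume that the sets of values $\{u_n(j)\colon j\in\N\}$ converge in the Hausdorff metric. Consider
$$w_n:=(y+u_n)+\omega(y+u_{n+1})=(1+\omega)y+u_n+\omega u_{n+1}.$$
Clearly $\|w_n\|_p\leq2^{1/p}$. In $[w_n]$, the pairs $(i,j)$ that meet $\supp y$ contribute at most $\frac\kappa2(1+0.62)<1$. The other pairs contribute at most $[u_n]+o(1)\leq1+o(1)$. Hence $\limsup_n\|w_n\|\leq2^{1/p}$, and the lines spanned by the given vectors are not $(1+\e)$-separated.
\end{proof}

Two points concerning Theorem B remain open. First, we do not know whether $K^s(X)\geq\varphi(K(X))$ for non-reflexive spaces with $1.7<K(X)<2$. In this range the optimal bound for arbitrary spaces lies between $\sqrt{K(X)}$ and $\varphi(K(X))$, which differ by less than $0.03$. Second, we do not know whether equality can hold in part (ii). In particular, is there a Banach space with $K(X)=2$ and $K^s(X)=\sqrt2$?

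\begin{thebibliography}{99}
\bibitem{AA} A.~Acuaviva and P.~Acuaviva, Mathematical discovery in the wild: AI-guided proofs in Banach space theory, \texttt{arXiv:2607.17388}.
\bibitem{AK} F.~Albiac and N.~Kalton, \emph{Topics in Banach space theory}, Graduate Texts in Mathematics \textbf{233}, Springer, New York, 2006.
\bibitem{BS} A.~Brunel and L.~Sucheston, On $B$-convex Banach spaces, \emph{Math. Systems Theory} \textbf{7} (1974), 294--299.
\bibitem{CGP} J.M.F.~Castillo, M.~Gonz\'alez, and P.L.~Papini, New results on Kottman's constant, \emph{Banach J. Math. Anal.} \textbf{11} (2017), 348--362.
\bibitem{CaPa} J.M.F.~Castillo and P.L.~Papini, On Kottman's constant in Banach spaces, \emph{Banach Center Publ.} \textbf{92} (2011), 75--84.
\bibitem{EO} J.~Elton and E.~Odell, The unit ball of every infinite-dimensional normed linear space contains a $(1+\e)$-separated sequence, \emph{Colloq. Math.} \textbf{44} (1981), 105--109.
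\bibitem{GM} E.~Glakousakis and S.K.~Mercourakis, Antipodal sets in infinite dimensional Banach spaces, \texttt{arXiv:1801.02002}.
\bibitem{GoMa} W.T.~Gowers and B.~Maurey, The unconditional basic sequence problem, \emph{J. Amer. Math. Soc.} \textbf{6} (1993), 851--874.
\bibitem{HKR} P.~H\'ajek, T.~Kania, and T.~Russo, Symmetrically separated sequences in the unit sphere of a Banach space, \emph{J. Funct. Anal.} \textbf{275} (2018), 3148--3168.
\bibitem{HJ} J.~Hoffmann-J\o rgensen, Sums of independent Banach space valued random variables, \emph{Studia Math.} \textbf{52} (1974), 159--186.
\bibitem{James1} R.C.~James, Uniformly non-square Banach spaces, \emph{Ann. of Math.} \textbf{80} (1964), 542--550.
\bibitem{James2} R.C.~James, Weak compactness and reflexivity, \emph{Israel J. Math.} \textbf{2} (1964), 101--119.
\bibitem{Kottman} C.A.~Kottman, Subsets of the unit ball that are separated by more than one, \emph{Studia Math.} \textbf{53} (1975), 15--27.
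\bibitem{KrP} A.~Kryczka and S.~Prus, Separated sequences in nonreflexive Banach spaces, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2000), 155--163.
\bibitem{Kwapien} S.~Kwapie\'n, On Banach spaces containing $c_0$, \emph{Studia Math.} \textbf{52} (1974), 187--188.
\bibitem{Ledoux} M.~Ledoux, \emph{The concentration of measure phenomenon}, Mathematical Surveys and Monographs \textbf{89}, Amer. Math. Soc., Providence, RI, 2001.
\bibitem{MS} V.D.~Milman and G.~Schechtman, \emph{Asymptotic theory of finite dimensional normed spaces}, Lecture Notes in Mathematics \textbf{1200}, Springer, Berlin, 1986.
\bibitem{ORS} E.~Odell, H.P.~Rosenthal, and Th.~Schlumprecht, On weakly null FDD's in Banach spaces, \emph{Israel J. Math.} \textbf{84} (1993), 333--351.
\bibitem{Russo} T.~Russo, A note on symmetric separation in Banach spaces, \texttt{arXiv:1904.12598}.
\end{thebibliography}
\end{document}
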